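\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{A sharp bound for subsets of the hypercube\\ with Hamming distances in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending Kleitman's Theorem, Huang, Klurman and Pohoata showed that for large $n$, a subset of $\{0,1\}^n$ with all distances in $\{2s+1,\dots,2t\}$ has at most $\sum_{i\le t-s}\binom ni$ elements. We prove that this bound can be divided by $\binom ts$, with no error term. This follows from a finer bound, which is attained exactly when a Steiner system $S(t-s,t,n+1)$ exists. Both bounds hold for $n\ge Ct^3$, and already for $n\ge Ct$ if $t-s\ge C\log t$. Each of these three conditions is best possible up to the absolute constant $C$. The proof combines a variance argument, hypercontractivity for a complex noise parameter, and the maximum modulus principle.
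\end{abstract}

\section{Introduction}

An isodiametric inequality says that balls are the largest sets of a given diameter. For the hypercube with the Hamming distance, such an inequality was proved by Kleitman \cite{kleitman}. To state it, write $f_{\cL}(n)$ for the largest size of a subset of $\{0,1\}^n$ in which all distances between distinct elements belong to $\cL$. For even diameters the result is the following.

\begin{theorem}[Kleitman]\label{thm_kleitman}
If $n>2t$, then $f_{\{1,\dots,2t\}}(n)=\sum_{i=0}^t\binom ni$.
\end{theorem}

Huang, Klurman and Pohoata \cite{hkp} found a spectral proof that also works when small distances are forbidden. For $t>s\ge0$, $\cL=\{2s+1,\dots,2t\}$ and $n$ large in terms of $s$ and $t$, they obtained
\begin{equation}\label{eq_hkp}
(1-o(1))\binom{n}{t-s}\Big/\binom ts\le f_{\cL}(n)\le\sum_{i=0}^{t-s}\binom ni,
\end{equation}
and they conjectured that the lower bound is asymptotically correct. Dong, Gao, Liu, Ouyang and Zhou \cite{dgloz} proved the conjecture with the help of the Deza--Erd\H os--Frankl theorem \cite{def}. Recently Zhu and Tian \cite{zt} obtained the estimate $f_{\cL}(n)=\frac{s!}{t!}n^{t-s}+O_{s,t}(n^{t-s-1})$, in an equivalent formulation for even distances, together with the approximate structure of the extremal families. Another spectral proof of the upper bound in \eqref{eq_hkp} is due to Zhao and Ge \cite{zg}. These results concern fixed $s$ and $t$, and the argument of \cite{dgloz} takes $n$ exponentially large in $t$.

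In this paper we prove a bound that is attained for every pair $s<t$ and infinitely many $n$, and that remains valid when $s$ and $t$ grow linearly with $n$. Let $B(n,d,w)$ be the largest size of a subset of a Hamming ball of radius $w$ in $\{0,1\}^n$ with all distances at least $d$. It equals $0$ if $w<0$. A \emph{Steiner system} $S(r,t,N)$ is a family of $t$-subsets of $[N]$ that covers every $r$-subset exactly once.

\begin{theorem}\label{thm_main}
There is an absolute constant $C$ with the following property. Let $t>s\ge0$ and $\cL=\{2s+1,\dots,2t\}$, and suppose that
$$\textup{(i)}\ \ n\ge Ct^3,\qquad\text{or}\qquad\textup{(ii)}\ \ n\ge Ct\ \text{ and }\ t-s\ge C\log t.$$
Then
\begin{equation}\label{eq_main}
f_{\cL}(n)\le\binom{n+1}{t-s}\Big/\binom ts+B(n,2s+1,t-2s-2),
\end{equation}
with equality if and only if a Steiner system $S(t-s,t,n+1)$ exists. In particular,
\begin{equation}\label{eq_clean}
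f_{\cL}(n)\le\frac1{\binom ts}\sum_{i=0}^{t-s}\binom ni.
\end{equation}
\end{theorem}

For $s=0$, both bounds are that of Theorem \ref{thm_kleitman}. The case $t=s+1$ of (i) also follows from Deza's theorem on equidistant codes \cite{deza}. For fixed $s,t$ and large $n$, Keevash \cite{keevash} proved that $S(t-s,t,n+1)$ exists whenever $\binom{t-i}{s}$ divides $\binom{n+1-i}{t-s-i}$ for all $0\le i<t-s$. Thus \eqref{eq_main} is an equality for all such $n$. For instance, $f_{\{3,4,5,6\}}(n)=n(n+1)/6$ for large $n\equiv0,2\pmod 6$. The theorem also improves the bound of \cite{hkp} for odd diameters, since splitting a family by parity gives
$$f_{\{2s+1,\dots,2t+1\}}(n)\le2f_{\{2s+1,\dots,2t\}}(n-1).$$

The hypotheses have the right order of magnitude. If $t$ is a prime power, the $t^2+t+1$ lines of a projective plane of order $t$ are at mutual distance $2t$. So for $s=t-1$, the bound \eqref{eq_main} fails whenever $t^2+t+1\le n\le t^3$. If $t$ is a power of $2$, the simplex code has $4t$ words of length $4t-1$ at mutual distance $2t$. So for $n+1=Kt$ with $K\ge4$, the bound fails whenever $t-s\le\log t/\log(eK)$, because its right side is then at most $(eK)^{t-s}\le t$. Finally, the whole cube violates it when $s=0$ and $n=2t$.

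Our second result applies whether or not a Steiner system exists. It also shows that only a polynomial factor is lost when the condition on $t-s$ is dropped.

\begin{theorem}\label{thm_second}
There are absolute constants $C,C'$ such that the following hold for $t>s\ge0$ and $\cL=\{2s+1,\dots,2t\}$.
\begin{itemize}
\item[\textup{(a)}] If $n\ge Ct^3$, then every subset of $\{0,1\}^n$ with distances in $\cL$ and at least $\frac12\binom{n+1}{t-s}/\binom ts$ elements lies in a Hamming ball of radius $t$.
\item[\textup{(b)}] If $n\ge Ct$, then $f_{\cL}(n)\le t^{C'}\binom ts^{-1}\sum_{i=0}^{t-s}\binom ni$.
\end{itemize}
\end{theorem}

Part (a) and the lower bound in \eqref{eq_hkp} give $f_{\cL}(n)=B(n,2s+1,t)$ for fixed $s,t$ and all large $n$. In other words, the largest error-correcting codes of diameter at most $2t$ lie in balls of radius $t$.

In Section \ref{sec_ball} we reduce Theorem \ref{thm_main} to finding a center for a large family. Section \ref{sec_var} uses a variance argument to settle two ranges of the parameters, and to find an approximate center in the remaining one. In Section \ref{sec_cross} we prove an inequality for cross-intersecting codes, which is used in Section \ref{sec_center} to make the center exact.

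\section{Codes in a Hamming ball}\label{sec_ball}

Throughout the paper we put
$$r=t-s,\qquad N=n+1,\qquad K=N/t,\qquad\lambda=t/K=t^2/N.$$
Logarithms are natural, implied constants are absolute, and $K$ is always assumed to exceed a large absolute constant. We identify binary vectors with sets, so that $d(x,y)=|x\triangle y|$. Random members of families are chosen uniformly and independently.

A \emph{code} is a family of subsets of $[N]$ with all distances at least $2s+2$. It is \emph{admissible} if in addition all distances are even and at most $2t$. Append to each vector of $\{0,1\}^n$ the bit that makes its weight congruent to $t$ modulo $2$. This turns a distance $d$ into $2\lceil d/2\rceil$. Hence $f_{\cL}(n)$ is the largest size of an admissible family. Likewise $B:=B(n,2s+1,t-2s-2)$ is the largest size of a code whose members have sizes in $\{t-2s-2,t-2s-4,\dots\}$. The \emph{translates} of $\cF$ are the families $\{x\triangle c:x\in\cF\}$, and its \emph{layers} are the uniform families
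$$\cF(c,w)=\{x\triangle c:x\in\cF,\ d(x,c)=w\}.$$

For $w\ge s$, let $J_w=\binom N{w-s}/\binom ws$, and let $J=J_t$. The \emph{density} of a $w$-uniform code $\cA$ is $|\cA|/J_w$. We begin with the bound of Johnson \cite{johnson}.

\begin{lemma}\label{lem_johnson}
Let $X$ be a random member of a $w$-uniform code of density $\alpha>0$. Then $\alpha\le1$, with equality exactly for Steiner systems $S(w-s,w,N)$. For every set $S$ of size $k\le w-s$,
$$\Pr(S\subseteq X)\le\alpha^{-1}\binom wk\Big/\binom Nk\le\alpha^{-1}(w/N)^k.$$
\end{lemma}
\begin{proof}
Every $(w-s)$-set lies in at most one member. So $S$ lies in at most $\binom{N-k}{w-s-k}/\binom{w-k}{w-s-k}=J_w\binom wk/\binom Nk$ members. The claims on $\alpha$ come from $S=\emptyset$.
\end{proof}

Since $J_s=1$ and $J_{w+1}/J_w=(N-w+s)/(w+1)$, we have
\begin{equation}\label{eq_J}
J_w\ge(N/w)^{w-s},\qquad J_{t+i}\le JK^i\ \ (i\ge0),\qquad J_{t-i}\le J(K-1)^{-i}\ \ (0\le i\le r).
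\end{equation}
In particular $J\ge K^r$. A code has at most one member of size at most $s$. Summing over the sizes, we see that for every code $\cF$ and every real $w\ge s$,
\begin{equation}\label{eq_ball}
|\{x\in\cF:|x|\le w\}|\le
\begin{cases}2J(K-1)^{w-t}&\text{if }w\le t,\\ 2JK^{w-t}&\text{if }w\ge t.\end{cases}
\end{equation}
The next lemma shows that members slightly inside the sphere of radius $t$ are wasteful.

\begin{lemma}\label{lem_inner}
If a code has $\alpha J>0$ members of size $t$, then it has at most $(1-\alpha)J/2$ members with sizes in $\{t-2i:1\le i\le s\}$.
\end{lemma}
\begin{proof}
There are $J\binom ts$ sets of size $r$, and each is at distance $s$ from at most one member. A member of size $t$ accounts for $\binom ts$ of them. Consider a member of size $t-2i$, with $1\le i\le s$. Its distance to a member of size $t$ is at most $2t-2i$, so $i<r$. Writing $(m)_i=m(m-1)\cdots(m-i+1)$, the number of $r$-sets it accounts for is
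$$\binom{t-2i}{s-i}\binom{N-t+2i}{i}\ge\binom ts\frac{(s)_i(r)_i}{t^{2i}}\cdot\frac{(N-t)^i}{i!}\ge\binom ts\Big(\frac{K-1}{2e}\Big)^i\ge2\binom ts.$$
Here we used that the smaller of $(s)_i$ and $(r)_i$ is at least $i!$, and the larger is at least $(t/2e)^i$.
\end{proof}

The main work is to show that, for the right center, members outside the sphere are wasteful too.

\begin{proposition}\label{prop_center}
Assume \textup{(i)} or \textup{(ii)}, and let $\cF$ be admissible with $|\cF|\ge J/2$. Then there is a set $c$ such that $\cF(c,t)$ has density $\alpha>0$, and at most $(1-\alpha)J/4$ members of $\cF$ are at distance more than $t$ from $c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}, assuming Proposition \ref{prop_center}]
Let $\cF$ be admissible. We may suppose that $|\cF|\ge J/2$ and, after a translation, that $c=\emptyset$. All sizes are then congruent to $t$ modulo $2$, so Lemma \ref{lem_inner} gives
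$$|\cF|\le\alpha J+\tfrac14(1-\alpha)J+\tfrac12(1-\alpha)J+B=J+B-\tfrac14(1-\alpha)J.$$
This proves \eqref{eq_main}. Equality forces $\alpha=1$, and then $\cF$ is the union of a Steiner system $S(r,t,N)$ and a largest code with sizes in $\{t-2s-2,t-2s-4,\dots\}$. Conversely, every such union is admissible.

To deduce \eqref{eq_clean}, note that $\sum_{i\le r}\binom ni=\binom Nr+\binom N{r-2}+\cdots$. This settles the cases $s=0$ and $B=0$. Otherwise $s\ge1$ and $t\ge2s+2$, so $r\ge3$ and $r-1\ge t/2$. By \eqref{eq_ball},
$$B\le2J(K-1)^{-3}\le\frac J{4K^2}\le\binom N{r-2}\Big/\binom ts,$$
as required.
\end{proof}

\section{A variance argument}\label{sec_var}

For a nonempty admissible family $\cA$, the \emph{frequency} $p_i(\cA)$ is the proportion of members that contain $i$. Let $p(\cA)\in\mathbb R^N$ be the vector of frequencies, and let $v(\cA)=\sum_ip_i(1-p_i)$. For random $X\in\cA$ and $Y\in\cB$,
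\begin{equation}\label{eq_var}
\E\|X-p(\cA)\|^2=v(\cA),\qquad\E\,d(X,Y)=v(\cA)+v(\cB)+\|p(\cA)-p(\cB)\|^2.
\end{equation}
Taking $\cB=\cA$, as in the proof of the Plotkin bound, we get $(s+1)(1-1/|\cA|)\le v(\cA)\le t(1-1/|\cA|)$. Therefore
$$\delta(\cA):=t-v(\cA)-\frac{s+1}{|\cA|}\quad\text{satisfies}\quad0\le\delta(\cA)\le r-1.$$
The \emph{majority set} of $\cA$ is $\{i:p_i>1/2\}$. After translating by it, the frequencies become the \emph{minority frequencies} $\min\{p_i,1-p_i\}$, whose sum is at most $2v(\cA)\le2t$.

For $L>0$, put $\Psi_L(\cA)=\log|\cA|+L\delta(\cA)$. An \emph{$L$-core} of an admissible family $\cG$ is a nonempty subfamily that maximizes $\Psi_L$.

\begin{lemma}\label{lem_core}
If $\cA$ is an $L$-core of $\cG$, then $\Psi_L(\cA)\ge\log|\cG|$, and every nonzero minority frequency $p$ of $\cA$ satisfies
$$\log(e/p)\ge L\Big(1-p-\frac t{p|\cA|}\Big).$$
\end{lemma}
\begin{proof}
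The first claim holds because $\delta(\cG)\ge0$. For the second, split $\cA$ according to the coordinate in question, and average over the two parts with weights $p$ and $1-p$. On average, the logarithm of the size drops by the binary entropy of $p$, which is at most $p\log(e/p)$. The variance $v$ drops by at least $p(1-p)$, and the term $(s+1)/|\cA|$ doubles. Since $\Psi_L$ cannot increase, $p\log(e/p)\ge L(p(1-p)-t/|\cA|)$.
\end{proof}

This is already enough when $N$ is cubic in $t$.

\begin{lemma}\label{lem_cubic}
There is an absolute constant $C_1$ such that if $K\ge C_1t^2$, then every admissible $\cF$ with $|\cF|\ge J/2$ has a translate whose largest member has size exactly $t$.
\end{lemma}
\begin{proof}
Let $L=\frac34\log K$, let $\cA$ be an $L$-core of $\cF$, and translate by its majority set. Write $\delta=\delta(\cA)$. Then $|\cA|\ge\frac12Je^{-L\delta}\ge K/2$. Suppose that some frequency $p$ of $\cA$ exceeds $1/(100t)$. Lemma \ref{lem_core} gives $\log(e/p)\ge L(0.99-p)$. As $p\le1/2$, this yields first $p\le0.01$, and then $p\le eK^{-0.7}<1/(100t)$, a contradiction. So all frequencies are at most $1/(100t)$, and a random $X\in\cA$ has
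$$\E|X|=v(\cA)+\sum_ip_i^2\le t-\delta+0.02.$$
On the other hand, let $k=t-\max\{|X|,s\}$. By \eqref{eq_ball},
$$\E(K/4)^k\le1+\frac{2J}{|\cA|}\sum_{i\ge1}3^{-i}\le3e^{L\delta}.$$
Jensen's inequality gives $\E k\le0.8\delta+0.01$. At most one member has size below $s$, so
$$\E|X|\ge t-\E k-s/|\cA|\ge t-0.8\delta-0.02.$$
Comparing the two estimates, we find that $\delta\le0.2$ and $\E|X|\ge t-0.18$. Now every $y\in\cF$ satisfies
$$2t\ge\E\,d(X,y)\ge t-0.18+|y|\Big(1-\frac1{50t}\Big),$$
so $|y|\le t$. By \eqref{eq_ball}, fewer than $J/2$ members have size below $t$.
\end{proof}

Next we treat intervals that are short compared with $\lambda\log K$, for which admissible families turn out to be much smaller than $J$. We need a consequence of the Kabatiansky--Levenshtein bound.

\begin{lemma}\label{lem_kl}
Let $\ell$ be large and $0<\gamma\le1/100$. If $M$ unit vectors in $\mathbb R^\ell$ have pairwise inner products at most $\gamma$, then $\log M=O(\ell\gamma^2\log(1/\gamma)+\log\ell)$.
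\end{lemma}
\begin{proof}
Let $\xi_k$ be the largest zero of the Gegenbauer polynomial $C_k^{\ell/2-1}$. It is proved in \cite{kl} (see also \cite[Chapter 9]{cs}) that $M\le4\binom{\ell+k-2}{k}/(1-\xi_{k+1})$ whenever $\gamma\le\xi_k$. By the three-term recurrence, $\xi_k$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{b_1},\dots,\sqrt{b_{k-1}}$, where $b_i=\frac{i(i+\ell-3)}{(2i+\ell-2)(2i+\ell-4)}$. For $i\le\ell/100$ we have $i/(2\ell)\le b_i\le2i/\ell$. Take $k=\lceil2\ell\gamma^2\rceil+1$. Then $\xi_k\ge\sqrt{b_{k-1}}\ge\gamma$ and $\xi_{k+1}\le2\sqrt{2k/\ell}\le1/2$. Hence $M\le8(2e\ell/k)^k$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem_short}
There is an absolute constant $\varepsilon>0$ such that if $r\le t/1000$, then every nonempty admissible $\cF$ satisfies
$$\log|\cF|\le r\log K-\varepsilon\min\{r,\lambda\}\log K+O\big(r^2/t+rK^{-1/5}+\log N\big).$$
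\end{lemma}
\begin{proof}
Translate by the majority set of $\cF$, and let $p=p(\cF)$. By Markov's inequality, the family $\cG=\{x\in\cF:\|x-p\|^2\le t+1\}$ has at least $|\cF|/(t+1)$ members. The function $z\mapsto K^{-(1-z)^2}$ has derivative at most $2K^{-1/4}\log K$ on $[0,1/2]$, so
\begin{equation}\label{eq_weights}
\sum_iK^{-(1-p_i)^2}\le N/K+4tK^{-1/4}\log K\le t(1+K^{-1/5}).
\end{equation}
Put $R=2\varepsilon\min\{r,\lambda\}$, $\cG_S=\{x\in\cG:S\subseteq x\}$ and $\phi(S)=\sum_{i\in S}(1-p_i)^2$. Starting from $S=\emptyset$, we enlarge $S$ as long as $\phi(S)<r-R$ and $|\cG_S|\ge t$. At such a step, $\sum_{i\notin S}p_i(\cG_S)\ge v(\cG_S)\ge s$. By \eqref{eq_weights}, some $i\notin S$ has
$$p_i(\cG_S)\ge\frac{1-r/t}{1+K^{-1/5}}\,K^{-(1-p_i)^2},$$
and we add this $i$ to $S$. Each step increases $\phi$ by between $1/4$ and $1$. So there are $O(r)$ steps, and at the end
\begin{equation}\label{eq_greedy}
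\log|\cF|\le(r-R)\log K+\log|\cG_S|+O\big(r^2/t+rK^{-1/5}+\log N\big).
\end{equation}
If $|\cG_S|<t$, we are done. Otherwise $\phi(S)\ge r-R$. Let $z$ be obtained from $p$ by changing the coordinates in $S$ to $1$. Every $x\in\cG_S$ has $\|x-z\|^2\le t+1-\phi(S)\le s+1+R$. Append one coordinate to each vector $x-z$ so that its squared length becomes $s+1+R$. The squared distances remain at least $2s+2$, so after normalization the inner products are at most $2R/t$. By Lemma \ref{lem_kl},
$$\log|\cG_S|=O\Big(R\cdot\frac R\lambda\log\frac{K\lambda}R+\log N\Big).$$
Since $R/\lambda\le2\varepsilon$, we have $\frac R\lambda\log\frac{K\lambda}R\le2\varepsilon\log K+1$. For small $\varepsilon$, it follows that $\log|\cG_S|\le\frac12R\log K+O(\log N)$, and \eqref{eq_greedy} completes the proof.
\end{proof}

The remaining range is
\begin{equation}\label{eq_H}
r\ge C_0\Lambda\log K,\qquad\text{where }\Lambda=\lambda+1.
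\end{equation}
Here $C_0$ is a sufficiently large absolute constant, on which the implied constants below do not depend. Note that $t=\lambda K\le K^\Lambda$. In this range the variance argument gives an approximate center.

\begin{lemma}\label{lem_rough}
Assume \eqref{eq_H}, and let $\cF$ be admissible with $|\cF|\ge J/2$. Then some layer $\cF(c,w)$ has $w\le t+O(\Lambda)$ and at least $JK^{-O(\Lambda)}$ members.
\end{lemma}
\begin{proof}
Let $L_1=\frac12\log K$ and $L_2=\log K-2$. Consider any $\cG\subseteq\cF$ with $|\cG|\ge Je^{-r}$, and an $L$-core $\cA$ of $\cG$, where $L\in\{L_1,L_2\}$. Then
$$|\cA|\ge K^re^{-r-L(r-1)}\ge e^{L+r}\ge tLe^L.$$
By Lemma \ref{lem_core}, a minority frequency $p\ge e^{-L}$ satisfies $p\le e^{2-L(1-p)}\le1/L$. Hence
\begin{equation}\label{eq_freq}
\text{all minority frequencies of $\cA$ are at most }e^{3-L}.
\end{equation}
For $L=L_2$, it follows that the mean distance from a member of $\cA$ to its majority set is at most $v(\cA)+2e^5\lambda$. This mean is also at most $2t$. By Markov's inequality, at least $|\cA|/(2t+1)$ members lie within distance $t-\delta(\cA)+2e^5\Lambda$ of the majority set. So \eqref{eq_ball} gives $|\cA|\le J(K-1)^{-\delta(\cA)}K^{O(\Lambda)}$, and thus
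\begin{equation}\label{eq_psi}
\log|\cG|\le\Psi_{L_2}(\cA)\le\log J-\delta(\cA)+O(\Lambda\log K).
\end{equation}

Now let $\cA_1$ be an $L_1$-core of $\cF$, and translate by its majority set. By \eqref{eq_psi} with $\cG=\cF$,
$$\log(J/2)+(L_2-L_1)\delta(\cA_1)\le\Psi_{L_2}(\cA_1)\le\log J+O(\Lambda\log K).$$
So $\delta(\cA_1)=O(\Lambda)$, and therefore $|\cA_1|\ge JK^{-O(\Lambda)}$. Let $\cG$ consist of the $\lceil|\cA_1|/2\rceil$ largest members of $\cA_1$, and let $w_0$ be the least size in $\cG$. By \eqref{eq_freq}, the frequencies of $\cG$ are $O(K^{-1/2})$, and their sum is at most $4t$. Also $|\cG|\ge Je^{-r}$ by \eqref{eq_H}.

Let $\cA_2$ be an $L_2$-core of $\cG$, with majority set $Q$. By \eqref{eq_psi}, $\delta(\cA_2)=O(\Lambda\log K)$. Each $i\in Q$ has $p_i(\cA_2)-p_i(\cA_1)\ge1/2$ by \eqref{eq_freq}, so \eqref{eq_var} gives
$$|Q|/4\le2t-v(\cA_1)-v(\cA_2)\le\delta(\cA_1)+\delta(\cA_2)+2=O(\Lambda\log K).$$
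Any two members of $\cG$ share at least $w_0-t$ elements. Therefore
$$w_0-t\le\sum_ip_i(\cA_2)p_i(\cG)\le O(|Q|K^{-1/2})+4t\cdot e^5/K=O(\Lambda).$$
At least half of the members of $\cA_1$ have size at most $w_0\le4t$. The most popular of these sizes gives the required layer.
\end{proof}

\section{An inequality for cross-intersecting codes}\label{sec_cross}

In this section we assume \eqref{eq_H}, and we put
$$q=2\lceil\log K\rceil,\qquad q'=\frac q{q-1},\qquad\nu=\frac r{100},\qquad\pi=\frac\nu N.$$
Then $\pi=(\nu/\lambda)K^{-2}\ge e^{-q}$. We equip $\{0,1\}^N$ with the product measure $\mu$ in which each coordinate is $1$ with probability $\pi$. Let $\chi(z)=(z-\pi)/\sqrt{\pi(1-\pi)}$. The functions $\chi_S=\prod_{i\in S}\chi(z_i)$ form an orthonormal basis, and for complex $u$ we define
$$T_uf=\sum_Su^{|S|}\hat f(S)\chi_S,\qquad D_if=f|_{z_i=1}-f|_{z_i=0},\qquad D_S=\prod_{i\in S}D_i.$$
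Note that $D_ST_u=u^{|S|}T_uD_S$.

The following lemma is a form of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{kllm}, as sharpened by Keller, Lifshitz and Marcus \cite{klm}. Since we need complex $u$, we include a proof. It follows the strategy of \cite{klm}, which is to tensorize an inequality in one variable.

\begin{lemma}\label{lem_hyper}
If $0<|u|\le1/(200q)$, then every $f:\{0,1\}^N\to\mathbb R$ satisfies
$$\|T_uf\|_q\le\max_S10^{-|S|}\|D_Sf\|_{q'}\le\|f\|_q.$$
\end{lemma}
\begin{proof}
Let $\rho=|u|^{1/2}$, $\theta=20q\rho$ and $M(h)=\max_S\theta^{|S|}\|D_Sh\|_2$. We first show that
\begin{equation}\label{eq_2q}
\|T_\zeta h\|_q\le M(h)\qquad\text{whenever }|\zeta|=\rho.
\end{equation}
Let $\omega_1,\dots,\omega_N$ be independent and uniform on the unit circle, and let $Gh=\sum_S(2\rho)^{|S|}\hat h(S)\prod_{i\in S}\omega_i$. For a complex function $h=a+b(z-\pi)$ of one variable, we claim that
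$$\|T_\zeta h\|_q^q\le\|Gh\|_q^q+(2q\rho|b|)^q.$$
If $|a|\le q\rho|b|$, then $|T_\zeta h|\le2q\rho|b|$ pointwise. Otherwise scale so that $a=1$. Then $\xi=\zeta b(z-\pi)$ has mean zero and $|\xi|\le1/q$. Expanding $(1+\xi)^{q/2}(1+\bar\xi)^{q/2}$, we get
$$\E|1+\xi|^q\le1+\sum_{k\ge2}\binom qk\E|\xi|^k\le1+q^2\E|\xi|^2\le\|Gh\|_q^q.$$
The last step uses the first two terms of the identity
\begin{equation}\label{eq_circle}
\E|a+y\omega_1|^q=\sum_k\binom{q/2}k^2|a|^{q-2k}|y|^{2k}.
\end{equation}
This proves the claim. Applying it to one coordinate at a time gives, for $h$ on $\{0,1\}^N$,
\begin{equation}\label{eq_tensor}
\|T_\zeta h\|_q^q\le\sum_S(\theta/10)^{q|S|}\|GD_Sh\|_q^q.
\end{equation}
The right side of \eqref{eq_circle} is at most $(|a|^2+\frac q2|y|^2)^{q/2}$. By induction and the triangle inequality in $L^{q/2}$, this gives Bonami's inequality \cite{bonami} in the form $\|Gg\|_q^2\le\sum_S(2q\rho^2)^{|S|}|\hat g(S)|^2$. As $2q\rho^2\le1/2$, we obtain both
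$$\|GD_Sh\|_q\le\theta^{-|S|}M(h)\qquad\text{and}\qquad\|GD_Sh\|_q^2\le(\pi(1-\pi))^{-|S|}\sum_{Q\supseteq S}2^{-|Q\setminus S|}|\hat h(Q)|^2.$$
We use the first bound for $q-2$ of the factors in \eqref{eq_tensor}, and the second for the other two. Since $10^{-q}\theta^2\le2q\cdot10^{-q}\le\pi(1-\pi)/2$, we get
$$\|T_\zeta h\|_q^q\le M(h)^{q-2}\sum_S\sum_{Q\supseteq S}2^{-|Q|}|\hat h(Q)|^2=M(h)^{q-2}\|h\|_2^2\le M(h)^q,$$
which is \eqref{eq_2q}.

Since $T_uf=T_{u/\rho}T_\rho f$, we now have $\|T_uf\|_q\le M(T_\rho f)=\max_S(\theta\rho)^{|S|}\|T_\rho D_Sf\|_2$. Let $S$ attain this maximum, and put $g=(\theta\rho)^{|S|}D_Sf$. By maximality, $M(T_\rho g)=\|T_\rho g\|_2$. So H\"older's inequality and \eqref{eq_2q} give
$$\|T_\rho g\|_2^2=\langle T_\rho T_\rho g,g\rangle\le\|T_\rho g\|_2\|g\|_{q'}.$$
Thus $\|T_uf\|_q\le\|T_\rho g\|_2\le\|g\|_{q'}$. The first inequality of the lemma follows, since $\theta\rho\le1/10$. The second holds because $\|D_Sf\|_q\le(2\pi^{-1/q})^{|S|}\|f\|_q\le(2e)^{|S|}\|f\|_q$.
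\end{proof}

Call a nonempty $a$-uniform code \emph{spread} if its random member $X$ satisfies $\Pr(S\subseteq X)\le4(4/K)^{|S|}$ whenever $|S|\le a-s$. The next lemma is the heart of the argument. As in Friedgut's work on intersecting families \cite{friedgut}, intersections of size at least $j$ make a certain polynomial vanish to order $j$. We exploit this zero through the maximum modulus principle.

\begin{lemma}\label{lem_cross}
Let $\cA$ be a spread $a$-uniform code of density $\alpha$, and let $\cB$ be a $b$-uniform code of density $\beta>0$, where $|a-t|,|b-t|\le r/4$. Suppose that $j\ge1$ is an integer, and that $j\le|x\cap y|\le2r$ for all $x\in\cA$ and $y\in\cB$. Then
\begin{itemize}
\item[\textup{(a)}] $\alpha\beta\le K^{-100j}$;
\item[\textup{(b)}] $\beta\le(1-\alpha)K^{-100j}$, provided that $\alpha\ge1/4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X\in\cA$ and $Y\in\cB$ be random. Form $Z$ by keeping each element of $X$ with probability $\sigma=\nu/a$, and form $Z'$ by keeping each element of $Y$ with probability $\sigma'=\nu/b$, all independently. For $|S|\le r/2$ put
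$$f(S)=\Pr(Z=S)/\mu(S),\qquad g(S)=\Pr(Z'=S)/\mu(S),$$
and let $f$ and $g$ vanish on larger sets. Define $f_0$ and $g_0$ in the same way, with $X$ uniform among all $a$-sets and $Y$ uniform among all $b$-sets. Then
\begin{equation}\label{eq_dom}
0\le\alpha f\le f_0=O(1),\qquad0\le\beta g\le g_0=O(1).
\end{equation}
Indeed, $\alpha f\le f_0$ is Lemma \ref{lem_johnson}. For $|S|=k\le r/2$, the value $f_0(S)$ is the ratio of $\Pr(\mathrm{Bin}(a,\sigma)=k)$ to $\Pr(\mathrm{Bin}(N,\pi)=k)$. Passing from $k$ to $k+1$ multiplies this ratio by $\frac{(a-k)(N-\nu)}{(a-\nu)(N-k)}$. So it is largest at $k=\lceil\nu\rceil$, where both probabilities are $\Theta(\nu^{-1/2})$. The same applies to $g$.

Consider the polynomial
$$F(u)=\E\prod_{i=1}^N\big(1+u\chi(Z_i)\chi(Z_i')\big)=\E\prod_{i=1}^N\Big(1+u\frac{(\sigma X_i-\pi)(\sigma'Y_i-\pi)}{\pi(1-\pi)}\Big).$$
We have $F(0)=1$. Since $|X\cap Y|\ge j$ always, $F$ is divisible by $(1+u/u_0)^j$, where
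$$u_0=\frac{\pi(1-\pi)}{(\sigma-\pi)(\sigma'-\pi)}\le\frac{2\pi}{\sigma\sigma'}\le\frac{400\lambda}r.$$
Let $V$ be a large absolute constant, chosen before $C_0$, and let $R=2Vu_0$. By \eqref{eq_H}, $R\le1/(200q)$. The maximum modulus principle for $F(u)/(1+u/u_0)^j$ gives a point $u$ with
$$|u|=R\qquad\text{and}\qquad|F(u)|\ge V^j.$$

Next we compare $F(u)$ with $\langle T_uf,g\rangle=\sum_Su^{|S|}\hat f(S)\hat g(S)$. The latter is the contribution of the event $|Z|,|Z'|\le r/2$ to the first expectation defining $F(u)$. The factor $|1+u\chi(Z_i)\chi(Z_i')|$ is at most $1+R/\pi$, $2$ or $1+\pi$, according as $i$ lies in both, one or neither of $Z$ and $Z'$. Outside the event we have $1\le e^{|Z|+|Z'|-r/2}$. Hence
$$|F(u)-\langle T_uf,g\rangle|\le e^{\nu-r/2}\,\E\Big[6^{|Z|+|Z'|}(1+R/\pi)^{|Z\cap Z'|}\Big]\le e^{11\nu-r/2}\,\E W^{|X\cap Y|},$$
where $W=1+144V$. For the last step, condition on $X$ and $Y$. An element of $X\setminus Y$ contributes the factor $1+5\sigma$, an element of $Y\setminus X$ contributes $1+5\sigma'$, and an element of $X\cap Y$ contributes
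$$(1+5\sigma)(1+5\sigma')+36\sigma\sigma'R/\pi\le(1+5\sigma)(1+5\sigma')W.$$
As $\cA$ is spread, $\Pr(|X\cap Y|\ge k)\le4\binom bk(4/K)^k\le4(5\lambda)^k/k!$ for $k\le\lceil r/2\rceil$. Together with $|X\cap Y|\le2r$, this gives
$$\E W^{|X\cap Y|}\le4e^{5W\lambda}+4W^{2r}(10e\lambda/r)^{r/2}\le e^{r/4},$$
since $C_0$ is large in terms of $V$. So the difference above is at most $1$, and
\begin{equation}\label{eq_large}
|\langle T_uf,g\rangle|\ge V^j-1.
\end{equation}

It remains to bound the left side of \eqref{eq_large} from above, with constants independent of $V$. By \eqref{eq_dom}, $\|g\|_{q'}\le\|g\|_1^{1/q'}\|g\|_\infty^{1/q}=O(\beta^{-1/q})$. As $\cA$ is spread and $4\sigma/(K\pi)=4t/a\le6$,
$$\|D_Sf\|_1\le\sum_{Q\subseteq S}\frac{\Pr(Z\cap S=Q,\ |Z|\le r/2)}{\pi^{|Q|}(1-\pi)^{|S\setminus Q|}}\le\sum_{Q\subseteq S}4\cdot6^{|Q|}2^{|S\setminus Q|}=4\cdot8^{|S|}.$$
Also $\|D_Sf\|_\infty=O(2^{|S|}/\alpha)$, so $\|D_Sf\|_{q'}=O(8^{|S|}\alpha^{-1/q})$. Lemma \ref{lem_hyper} gives $\|T_uf\|_q=O(\alpha^{-1/q})$. By H\"older's inequality and \eqref{eq_large}, $V^j-1=O((\alpha\beta)^{-1/q})$. For large $V$ this implies $\alpha\beta\le e^{-50jq}\le K^{-100j}$, which is (a).

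For (b), write $\alpha f=f_0-h$. Then $0\le h=O(1)$ and $\E h=(1-\alpha)\Pr(|Z|\le r/2)\le1-\alpha$. By Lemma \ref{lem_hyper}, $\|T_uh\|_q\le\|h\|_q=O((1-\alpha)^{1/q})$. The function $T_uf_0$ is invariant under permutations of $[N]$, and averaging $g$ over these permutations gives $g_0$. So $|\langle T_uf_0,g\rangle|=|\langle T_uf_0,g_0\rangle|\le\|f_0\|_2\|g_0\|_2=O(1)$. Now \eqref{eq_large} yields
$$\alpha(V^j-1)\le O(1)+O\Big(\big((1-\alpha)/\beta\big)^{1/q}\Big).$$
For $\alpha\ge1/4$ and large $V$, this implies $(1-\alpha)/\beta\ge e^{50jq}\ge K^{100j}$.
\end{proof}

\section{Locating the center}\label{sec_center}

In the four lemmas of this section we assume \eqref{eq_H}, and $\cF$ is an admissible family with $|\cF|\ge J/2$. A nonempty layer is \emph{flat} if all its frequencies are at most $K^{-1/100}$. Flat layers are easy to produce.

\begin{lemma}\label{lem_flatten}
Let $\ell,\eta\ge0$ and $m=\eta+\ell/100\le r/4$. Suppose that $w\le t+\ell$ and $|\cF(c,w)|\ge JK^{-\eta}$. Then there is a flat layer $\cF(c',w')$ with $t-2m\le w'\le w$ and at least $JK^{-2m}$ members.
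\end{lemma}
\begin{proof}
The given layer has more than one member, so $w>s$. As long as some element $i$ has frequency above $K^{-1/100}$, replace $(c,w)$ by $(c\triangle\{i\},w-1)$. The new layer contains $x\setminus\{i\}$ for every member $x\ni i$ of the old one. So when the radius is $t-k$, the layer has at least $JK^{-m-k/100}$ members. If $0\le k\le r$, it has at most $J(K-1)^{-k}$ members by \eqref{eq_J}, which forces $k\le2m<r$. Hence the process stops, and the last layer is as required.
\end{proof}

We now show that flatness can replace spreadness in Lemma \ref{lem_cross}(a). The passage to a spread subfamily is the basic step of the spread approximation method of Kupavskii and Zakharov \cite{kz}.

\begin{lemma}\label{lem_flat}
Let $\cG=\cF(c,a)$ and $\cH=\cF(c,b)$ be nonempty layers, possibly equal, with $|a-t|,|b-t|\le r/40$ and $j=(a+b)/2-t>0$. If $\cG$ is flat and has density $\alpha\ge\max\{K^{-10j},e^{-r/10}\}$, then $\cH$ has density less than $K^{-10j}$.
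\end{lemma}
\begin{proof}
Since all distances are even, $j$ is an integer, and $1\le j\le r/40$. Distinct sets $x\in\cG$ and $y\in\cH$ satisfy $j\le|x\cap y|\le j+r$. Suppose that $\cH$ has density $\beta\ge K^{-10j}$, and let $Y\in\cH$ be random.

Let $U$ be the set of elements with frequency above $q^{-2}$ in $\cH$. We claim that $|U|<100jq^2$. Otherwise take $U'\subseteq U$ of size exactly $100jq^2$, so that $\E|Y\cap U'|>100j$. By Lemma \ref{lem_johnson},
$$\Pr(|Y\cap U'|\ge20j)\le\binom{100jq^2}{20j}K^{10j}(2/K)^{20j}\le(10eq^2K^{-1/2})^{20j}\le1/K.$$
So $\E|Y\cap U'|\le20j+100jq^2/K<100j$, a contradiction.

As $\cG$ is flat, Markov's inequality shows that at least $3/4$ of its members meet $U$ in at most $j/4$ elements. This subfamily and $\cH$ each have at least two members, by \eqref{eq_J}. Dividing their common members evenly between them, we get disjoint families $\cG_1\subseteq\cG$ and $\cH_1\subseteq\cH$ with $|\cG_1|\ge|\cG|/4$ and $|\cH_1|\ge|\cH|/3$, such that $|x\cap U|\le j/4$ for all $x\in\cG_1$.

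Among the sets of size at most $a-s$, choose $S$ to maximize $(K/4)^{|S|}\,|\{x\in\cG_1:S\subseteq x\}|$. Comparing with the empty set and using Lemma \ref{lem_johnson}, we get $\alpha/4\le(a/4t)^{|S|}\le e^{-|S|}$. Thus $|S|\le\min\{r/5,6jq\}$. By maximality, the code
$$\cA=\{x\setminus S:x\in\cG_1,\ S\subseteq x\}$$
is spread. Its uniformity is within $r/4$ of $t$, and its density is at least $\alpha/4$, because $J_{a-|S|}\le(4/K)^{|S|}J_a$.

We have $|S\cap U|\le j/4$ and $\E|Y\cap(S\setminus U)|\le6j/q$. So at most $|\cH|/12$ members of $\cH$ meet $S$ in more than $j/2$ elements. Removing them from $\cH_1$ leaves a code $\cB$ of density at least $\beta/4$. All intersections between $\cA$ and $\cB$ have size between $\lceil j/2\rceil$ and $2r$. Lemma \ref{lem_cross}(a) gives $\alpha\beta/16\le K^{-50j}$, which contradicts $\alpha\beta\ge K^{-20j}$.
\end{proof}

For $0<m\le r/(1000\log K)$, an \emph{$m$-seed} is a flat layer $\cF(c,a)$ with $|a-t|\le m$ and at least $JK^{-m}$ members. By \eqref{eq_J}, its density is at least $K^{-2m}\ge e^{-r/500}$.

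\begin{lemma}\label{lem_tails}
If $\cF(c,a)$ is an $m$-seed, then every member of $\cF$ is within distance $t+r/40$ of $c$, and at least $J/4$ members have their distance to $c$ in $[t,t+3m]$.
\end{lemma}
\begin{proof}
Suppose that $b>t+3m$ and $y\in\cF(c,b)$. Then $b\le a+2t\le4t$, and the integer $j=(a+b)/2-t$ satisfies $j>(b-t)/3>m$. If $b>t+r/40$, then every member of the seed meets $y$ in at least $k=\lceil r/120\rceil$ elements. Lemma \ref{lem_johnson} then gives
$$1\le\binom bke^{r/500}(2/K)^k\le e^{r/500}(8e\lambda/k)^k<1,$$
which is absurd. So $b\le t+r/40$, and Lemma \ref{lem_flat} gives $|\cF(c,b)|\le JK^{b-t-10j}\le JK^{-2(b-t)}$. These layers have at most $J/8$ members in total. By \eqref{eq_ball}, at most $J/8$ members are at distance less than $t$ from $c$.
\end{proof}

\begin{lemma}\label{lem_exact}
There is a set $c$ that satisfies the conclusion of Proposition \ref{prop_center}.
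\end{lemma}
\begin{proof}
Lemmas \ref{lem_rough} and \ref{lem_flatten} give an $m$-seed with $m=O(\Lambda)$. This value of $m$ is allowed, by \eqref{eq_H}. We show that an $m$-seed $\cF(c,a)$ with $m\ge1/10$ always yields an $(m/2)$-seed.

By Lemma \ref{lem_tails}, some $w\in[t,t+3m]$ has $|\cF(c,w)|\ge J/(12m+4)\ge JK^{-m/100}$. Apply Lemma \ref{lem_flatten} with $\ell=3m$ and $\eta=m/100$. We get a flat layer $\cF(c',w')$ with $t-m/2\le w'\le t+3m$ and at least $JK^{-m/2}$ members. Suppose that $j=w'-t>m/2$. Then this layer has density at least $K^{-2j}\ge K^{-6m}\ge e^{-r/10}$, which contradicts Lemma \ref{lem_flat} with $\cG=\cH=\cF(c',w')$. So the layer is an $(m/2)$-seed.

By iteration, there is an $m$-seed with $m<1/10$. It has the form $\cF(c,t)$, and its density $\alpha$ is at least $1/4$ by Lemma \ref{lem_tails}. In particular it is spread, by Lemma \ref{lem_johnson}. Every nonempty layer around $c$ of larger radius has the form $\cF(c,t+2j)$ with $1\le j\le r/80$. Its members meet those of $\cF(c,t)$ in between $j$ and $j+r$ elements. Lemma \ref{lem_cross}(b) and \eqref{eq_J} now give
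$$\sum_{j\ge1}|\cF(c,t+2j)|\le(1-\alpha)J\sum_{j\ge1}K^{2j-100j}\le(1-\alpha)J/4,$$
as required.
\end{proof}

It remains to check that the three ranges cover all cases.

\begin{proof}[Proof of Proposition \ref{prop_center}]
Take $C$ large in terms of $C_0$ and $C_1$. If $K\ge C_1t^2$, which includes case (i), apply Lemma \ref{lem_cubic}. If \eqref{eq_H} holds, apply Lemma \ref{lem_exact}. Otherwise (ii) holds, $C\le K<C_1t^2$, and $r<C_0(\lambda+1)\log K$. Then $\log N=O(\log t)=O(r/C)$, so $C_0\log K\le r/2$ and hence $r<2C_0\lambda\log K$. It follows that
$$\frac rt\le\frac{2C_0\log K}K\le K^{-1/5}\qquad\text{and}\qquad\min\{r,\lambda\}\log K\ge\frac r{2C_0}.$$
By Lemma \ref{lem_short}, $\log|\cF|\le\log J-\varepsilon r/(2C_0)+O(rC^{-1/5})<\log(J/2)$. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_second}]
Part (a) follows from Lemma \ref{lem_cubic} by deleting the appended coordinate. For (b), by Theorem \ref{thm_main} we may assume that $n<Ct^3$ and $r<C\log t$, so that $t\ge2$. If $t$ is large, Lemma \ref{lem_short} gives $\log f_{\cL}(n)\le\log J+C'\log t$ for a suitable $C'$. Finitely many triples $(n,s,t)$ remain, and they are covered by increasing $C'$.
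\end{proof}

\section{Concluding Remarks}

We close with some comments on what Theorem \ref{thm_main} does and does not settle.

\begin{itemize}
\item For $s=1$, the bound is nearly attained even when $t$ grows with $n$. Graham and Sloane \cite{gs} observed that the $t$-subsets of $\mathbb Z_N$ with a given sum have all distances at least $4$, and some sum occurs at least $\binom Nt/N$ times. Hence $f_{\{3,\dots,2t\}}(n)=(1+O(t/n))\binom{n+1}{t-1}/t$ for all $t\ge2$, as soon as $n/t$ exceeds an absolute constant.

\item Our constant $C$ is very large, and the range $2t<n<Ct$ is not covered. Kleitman's Theorem suggests asking whether \eqref{eq_clean} holds for all $n\ge(2+\eta)t$, provided that $t-s\ge C(\eta)\log t$.

\item The condition $n\ge Ct^3$ is needed when $t-s=1$. We do not know the right threshold when $2\le t-s<C\log t$.

\item For fixed $s,t$ and all large $n$ we have $f_{\cL}(n)=B(n,2s+1,t)$. When no Steiner system $S(t-s,t,n+1)$ exists, we do not have a closed formula for this number. It would be interesting to decide whether it is always the sum of the largest sizes of $w$-uniform codes over $w=t,\ t-(2s+2),\ t-2(2s+2),\dots$
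\end{itemize}

\end{document}
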